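\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem*{thm-main}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Transitive continua with zero entropy for complex polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byszewski, Falniowski and Kwietniak settled a question of Baldwin by building a transitive dendrite map with zero entropy. We show that this phenomenon occurs in the quadratic family: the Feigenbaum polynomial is mixing with zero entropy on an explicit subdendrite of its Julia set. We also determine all complex polynomials having an iterate that is transitive with zero entropy on a nondegenerate continuum. They are those with an irrationally indifferent cycle or an infinite cascade of satellite renormalizations. Local connectivity is not assumed.
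\end{abstract}

\maketitle

\section{Introduction}

On a finite graph, transitivity forces positive entropy, and irrational rotations are the only exceptions. This theorem of Blokh \cite{Blokh} extends to continua with a free arc \cite{DSS}. Baldwin \cite{Baldwin} asked whether it extends to dendrites. Many dendrites carry transitive maps with arbitrarily small entropy \cite{Sp,KOT}, and Byszewski, Falniowski and Kwietniak \cite{BFK}, refining a construction of Hoehn and Mouron \cite{HM}, reached entropy zero. Their map is weakly mixing, is not mixing, and has just one periodic point.

That map was built for the purpose. The dendrite maps that one meets in dynamics are usually restrictions of polynomials, and they fold at only finitely many points. Does Blokh's theorem hold for these maps? We show that it fails already for a quadratic polynomial, and we identify all the polynomials for which it fails.

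\begin{thm-main}[short version]
A complex polynomial of degree at least two has an iterate that is transitive with zero entropy on a nondegenerate continuum if and only if it has an irrationally indifferent cycle or a cascade of satellite renormalizations. The Feigenbaum quadratic polynomial has an invariant dendrite on which it is mixing, has dense periodic points, and has zero entropy.
\end{thm-main}

The full statement, in Section~\ref{s:main}, contains two further results. First, a transitive dendrite map with finitely many folds has positive entropy unless it has a cascade. Second, if a polynomial has connected Julia set and only repelling cycles, then every invariant continuum can be enlarged to a mixing one with the same entropy. For a quadratic polynomial with strictly preperiodic critical point, it follows that the entropies of mixing invariant continua fill exactly the interval from Thurston's core entropy to $\log2$ (Corollary~\ref{c:core}).

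The closest work in complex dynamics concerns core entropy. Its vanishing is known to be tied to satellite bifurcations; see \cite{DS} for quadratic polynomials and \cite{LP} for postcritically finite ones. The zero entropy Hubbard trees that arise there are not transitive, however. We borrow several ideas. Sparse returns to an open set are the source of zero entropy in \cite{BFK}, and our counting condition is that of a bounded density shift \cite{St}. The absorption of cut points by an invariant core appears in \cite{BL,BOPT1}, and our argument for fixed cut points is of the kind used in \cite{BFMOT}. Shadowing on quadratic dendrite Julia sets was proved in \cite{BR}. The examples near an irrationally indifferent point are essentially due to P\'erez-Marco \cite{PM}; for them we claim only transitivity.

\section{Basic definitions}

All maps are continuous, and $h$ denotes topological entropy. A map $f$ is \emph{transitive} if for all nonempty open $U,V$ the set $f^n(U)$ meets $V$ for some $n\ge1$, and \emph{mixing} if this holds for all large $n$. A set $A$ is \emph{invariant} if $f(A)\subset A$. A point is \emph{preperiodic} if its orbit is finite, and it \emph{falls into} $A$ if its orbit meets $A$. By the variational principle, two compact invariant sets $A\subset A'$ have the same entropy if every point of $A'$ is preperiodic or falls into $A$. A \emph{$\delta$-chain} is a sequence $x_0,\dots,x_n$, $n\geq1$, with $d(f(x_i),x_{i+1})\le\delta$. A compact invariant set $A$ is \emph{chain transitive} if any two of its points are joined by a $\delta$-chain in $A$ for every $\delta>0$. In that case $f(A)=A$.

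A \emph{dendrite} is a locally connected continuum $D$ without simple closed curves. We use the following facts \cite[Ch.~X]{Nadler}. Two points $x,y$ are joined by a unique arc $[x,y]$, which lies in every connected set containing them. Subcontinua are dendrites and have the fixed point property. For a subcontinuum $Y$, let $\gamma_Y(x)=[r_Y(x),x]$ be the shortest arc from $Y$ to $x$. Then $r_Y$ is a retraction onto $Y$. We always use a metric with $\diam[x,y]=d(x,y)$, so that $\dist(x,Y)=\diam\gamma_Y(x)$. The components of $D\setminus\{x\}$ are the \emph{branches} at $x$.

A point is \emph{critical} for $g\colon D\to D$ if $g$ is injective on none of its neighborhoods. We call $g$ \emph{finitely folded} if it is finite-to-one and has finitely many critical points. Its iterates then have the same property. Such a map is injective on every arc with no critical point in its interior, and hence on every connected set without critical points.

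A \emph{cascade} for a map $f$ consists of nondegenerate continua $E_0\supset E_1\supset\cdots$ and positive integers $p_0<p_1<\cdots$, each dividing the next, such that for all $n$:
\begin{enumerate}[(C1)]
\item $f^{p_n}(E_n)\subset E_n$;
\item $f^i(E_n)\cap f^j(E_n)$ is finite for $0\le i<j<p_n$;
\item $E_{n+1}$ contains a fixed point of $f^{p_n}$.
\end{enumerate}

Polynomials are complex and have degree at least two. See \cite{Milnor} for their dynamics and \cite{DH} for polynomial-like maps and straightening. A cascade for a polynomial $P$ is a \emph{cascade of satellite renormalizations} if each $E_n$ is the filled Julia set of a polynomial-like restriction of $P^{p_n}$. Period doubling is the basic example. We call $P$ \emph{dendritic} if its Julia set is connected and all its cycles in $\C$ are repelling. This Julia set is a dendrite if it is locally connected, but it need not be.

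We shall use Kiwi's model \cite{Kiwi} (see also \cite{BCO,BL}). If the Julia set $J$ of $P$ is connected and $P$ has no irrationally indifferent cycle, then there are a locally connected continuum $Z$, a map $g\colon Z\to Z$, and a surjection $\pi\colon J\to Z$ with connected fibers, such that $g\pi=\pi P$ and the following hold.
\begin{enumerate}[(K1)]
\item Each fiber is the union of finitely many impressions of external rays and meets no other impression. The polynomial maps fibers onto fibers. Points of $Z$ have finite order. The map $g$ is open, finite-to-one, and locally injective outside the projections of the critical points of $P$. If $J$ is locally connected, then $\pi$ is a homeomorphism.
\item Fibers over preperiodic points are singletons, and every nondegenerate subcontinuum of $Z$ contains a preperiodic point.
\item The space $Z$ contains no $\theta$-curve. Its simple closed curves, called \emph{circles}, are the projections of the boundaries of the bounded Fatou components. The image of a circle is a circle, and its preimage is a finite union of circles. Every arc of a circle eventually covers a periodic circle whose return map has degree at least two.
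\end{enumerate}
In this setting, for every compact invariant $A\subset J$,
\begin{equation}\label{e:ent}
h(P|_A)=h(g|_{\pi(A)}).
\end{equation}
Indeed, an ergodic measure of positive entropy has a positive Lyapunov exponent by Ruelle's inequality. By \cite{Pr}, almost every point is then the landing point of an external ray. By (K1), $\pi$ is finite-to-one on the set of landing points, so it preserves the entropy of the measure.

We need two more published results.
\begin{enumerate}[(F1)]
\item \cite[Theorem B]{BOPT2} Let $P$ be a polynomial and $E\subset\C$ a nondegenerate nonseparating continuum without attracting or parabolic periodic points. If $E$ is a component of $P^{-1}(E)$, then it is the filled Julia set of a polynomial-like restriction of $P$.
\item \cite[Theorems 1 and 2]{PM} An indifferent fixed point of a holomorphic map $f$ lies in arbitrarily small nondegenerate nonseparating continua $A$ with $f(A)=A$. The Riemann map of the complement of $A$ conjugates $f$ to a map that extends to an analytic circle diffeomorphism, whose rotation number is that of the fixed point.
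\end{enumerate}

\section{The main theorem}\label{s:main}

\begin{thm-main}\leavevmode
\begin{enumerate}
\item For a polynomial $P$ the following are equivalent:
\begin{enumerate}
\item there are $k\ge1$ and a nondegenerate $P^k$-invariant continuum $X\subset\C$ such that $P^k|_X$ is transitive and has zero entropy;
\item $P$ has an irrationally indifferent cycle or a cascade of satellite renormalizations.
\end{enumerate}
If $P$ has such a cascade, then $P^k|_X$ can be chosen to be mixing with dense periodic points.
\item If $P$ is dendritic, then every nondegenerate invariant continuum $A\subset\C$ lies in an invariant continuum $X$ such that $P|_X$ is mixing, has dense periodic points, and $h(P|_X)=h(P|_A)$.
\item Let $f(z)=z^2+c$, $c=-1.401155\ldots$, be the Feigenbaum polynomial, with Julia set $J$. Let $U$ be the component of $J\setminus[c,c^2+c]$ containing $-c$. Let $X$ be the set of $z\in J$ such that
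\[
\#\{j: m\le j<m+n,\ f^j(z)\in U\}\le1+\log_2n
\]
for all $m\ge0$ and $n\ge1$. Then $X$ is an invariant dendrite, and $f|_X$ is mixing with zero entropy. Its periodic points are not dense. There is another invariant dendrite on which $f$ is mixing with zero entropy and dense periodic points.
\item A transitive finitely folded map of a nondegenerate dendrite with zero entropy has a cascade and infinitely many periodic points.
\end{enumerate}
\end{thm-main}

We prove the four parts in reverse order.

\subsection{Zero entropy produces a cascade}

Let $g$ be finitely folded, and let $\alpha$ be a fixed point of an iterate $G$. Any two arcs from $\alpha$ into a branch $B$ share an initial segment. Hence $G$ maps all sufficiently short initial segments into the closure of one branch, denoted $G_*B$. Consider two conditions:
\begin{enumerate}[(R1)]
\item no iterate of $g$ maps a nondegenerate arc injectively into itself;
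\item at every fixed point of every iterate $G$, each branch has a finite $G_*$-orbit.
\end{enumerate}

\begin{lemma}\label{l:R}
A transitive finitely folded map of a nondegenerate dendrite satisfies \textup{(R1)} and \textup{(R2)}.
\end{lemma}

\begin{proof}
Let $G=g^n$. A dense $g$-orbit consists of $G$-recurrent points and is the union of $n$ orbits of $G$. So $G$ has no nonempty wandering open set, and has at most $n$ pairwise disjoint nonempty invariant open sets.

If a branch $B$ at a fixed point contains no critical point of $G$, then $G(B)\subset G_*B$. A late term of an infinite $G_*$-orbit would therefore be wandering. This proves (R2).

Suppose that $G$ maps an arc $I$ injectively into itself. Passing to $G^2$, assume that it is increasing on $I$. Let $F$ be the finite image of the critical set of $G$ under $r_I$. If $L\subset I$ is an open arc missing $F$, then $G$ is injective on the connected open set $r_I^{-1}(L)$, and so maps it into $r_I^{-1}(G(L))$. If $G|_I$ is the identity, we obtain infinitely many disjoint invariant open sets. Otherwise some open arc in $I$ has pairwise disjoint images. All but finitely many of them miss $F$, and we obtain a wandering open set.
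\end{proof}

\begin{proposition}\label{p:cascade}
Let $g\colon D\to D$ be finitely folded and satisfy \textup{(R1)} and \textup{(R2)}. Let $K\subset D$ be a nondegenerate invariant continuum with $h(g|_K)=0$. Then $g$ has infinitely many periodic points and a cascade in which every $E_n$ meets $K$. If no periodic point is critical, then $E_n$ can be taken to be a component of $g^{-p_n}(E_n)$.
\end{proposition}

\begin{proof}
We start with three observations about an iterate $G$.

First, $G$ has finitely many fixed points. Otherwise they accumulate at a fixed point $\alpha$. For a nearby fixed point $\alpha'$, the arc $[\alpha,\alpha']$ has no critical point in its interior, contrary to (R1).

Second, if $G(\alpha)=\alpha$ and $G_*B=B$, then every arc from $\alpha$ into $B$ has an initial segment $I$ that is \emph{expanded}: $G$ is injective on $I$, and $x\in(\alpha,G(x))$ for $x\in I\setminus\{\alpha\}$. Indeed, for $x$ near $\alpha$ the point $G(x)$ lies on the given arc, and (R1) excludes $G(x)\in[\alpha,x]$. Each point of $I$ then has a backward orbit in $I$ converging to $\alpha$.

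Third, every nondegenerate $G$-invariant continuum $Y$ has a fixed cut point. Suppose that each fixed point $e\in Y$ is an end point of $Y$. Choose $a_e\ne e$ in an expanded arc of $Y$ at $e$, and let $W_e$ be the component of $Y\setminus\{a_e\}$ containing $e$. If the $a_e$ are close enough to the respective $e$, the $W_e$ have disjoint closures and $Y'=Y\setminus\bigcup W_e$ is a continuum. The map $r_{Y'}G$ has a fixed point $x\in Y'$. Since $G(x)\ne x$, we have $x=a_e$ and $G(x)\in W_e$ for some $e$. This contradicts $a_e\in(e,G(a_e))$.

Now put $K_0=K$, $E_0=D$ and $p_0=1$. Suppose that $K_n\subset K\cap E_n$ and $E_n$ are nondegenerate continua invariant under $G=g^{p_n}$. Let $\alpha=\alpha_n$ be a $G$-fixed cut point of $K_n$. By (R2) there is a $G_*$-cycle of branches $B_j$, $j\in\mathbf Z/q$, meeting $K_n$. Let $I\subset K_n\cap\overline{B_0}$ be an arc at $\alpha$ expanded by $G^q$.

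No $x\in I\setminus\{\alpha\}$ is mapped to $\alpha$ by an iterate of $G$. Otherwise a high iterate $F$ of $G^q$ satisfies $F(x)=\alpha$ and $F(y)=x$ for some $y\in(\alpha,x)$. There are then $y_1\in(\alpha,y)$ and $y_2\in(y,x)$ with $F(y_i)=y$. The $F^2$-image of each of the disjoint arcs $[\alpha,y_1]$ and $[y_2,x]$ contains both, which gives $h(g|_K)>0$.

By connectedness, $G^j(I)\subset\overline{B_j}$ for all $j$. Put $p_{n+1}=qp_n$, let $K_{n+1}$ be the closure of $\bigcup_jG^{qj}(I)$, and let $E_{n+1}$ be the component containing $\alpha$ of
\[
\{x\in E_n: G^j(x)\in\overline{B_j}\text{ for all }j\ge0\}.
\]
Then $K_{n+1}\subset E_{n+1}$, and (C1) and (C3) hold. To check (C2), let $0\le i<j<p_{n+1}$. If $i\not\equiv j\pmod{p_n}$, use (C2) for $E_n$. Otherwise choose $s\ge0$ with $p_n\mid i+s$. Then $g^s$ maps $g^i(E_{n+1})\cap g^j(E_{n+1})$ into the closures of two different branches, hence into $\{\alpha\}$. So this intersection is finite.

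The point $\alpha_n$ cuts no subcontinuum of $\overline{B_0}$, so it cuts no $K_m$ with $m>n$. Thus the $\alpha_n$ are distinct, and $p_n\to\infty$ by the first observation. Keeping the first index for each value of $p_n$ gives a cascade.

Finally, suppose that no periodic point is critical, so that $G_*$ is injective. Assume inductively that $E_n$ is a component of $G^{-1}(E_n)$, and hence of $G^{-q}(E_n)$. The component $E'$ of $G^{-q}(E_{n+1})$ containing $E_{n+1}$ then lies in $E_n$. For $0\le j<q$, each branch $B$ meeting the continuum $G^j(E')\ni\alpha$ satisfies $G_*^{q-j}B=B_0$, so $B=B_j$. Hence $E'=E_{n+1}$.
\end{proof}

Part (4) follows by taking $K=D$.

\subsection{Maps of polynomial type}

We say that a finitely folded map $g\colon D\to D$ is \emph{of polynomial type} if every point has finitely many branches, every iterate has finitely many fixed points, and preperiodic points are dense in every nondegenerate arc. By (K1)--(K3), the model of a dendritic polynomial is of polynomial type. In this subsection $g$ is any such map. Let $\rho_n$ be the supremum of the diameters of the connected sets on which $g^n$ is injective.

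\begin{lemma}\label{l:shrink}
The map $g$ satisfies \textup{(R1)} and \textup{(R2)}, and $\rho_n$ decreases to $0$. For every $\eps>0$ there is $\delta>0$ such that a connected set $A$ with $\diam g^n(A)\le\delta$ has diameter less than $\eps$, provided that $n=1$ or $g^n$ is injective on $A$.
\end{lemma}

\begin{proof}
Condition (R2) is clear. If an iterate $G$ mapped an arc injectively into itself, then $G^2$ would fix its infinitely many preperiodic points. So (R1) holds.

Suppose that $\rho_n\not\to0$. Then there are $n_k\to\infty$ and arcs $[a_k,b_k]$ on which $g^{n_k}$ is injective, with $a_k\to a$, $b_k\to b$ and $a\ne b$. Choose distinct preperiodic $x,y\in(a,b)$. For large $k$ we have $[x,y]\subset[a_k,b_k]$, so all iterates are injective on $[x,y]$. Some image of this arc has periodic ends, contrary to (R1).

For a fixed $n$ the last assertion needs no injectivity, since otherwise a Hausdorff limit would give a nondegenerate continuum collapsed by $g^n$. If $g^n$ is injective on $A$, only the finitely many $n$ with $\rho_n\ge\eps$ matter.
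\end{proof}

\begin{lemma}\label{l:fall}
Let $Y_j$, $j\ge0$, be subcontinua with $g(Y_j)\subset Y_{j+1}$. Suppose that no set $\gamma_{Y_j}(g^j(x))\setminus Y_j$ contains a critical point. Then every $y\in\gamma_{Y_0}(x)$ satisfies
\[
g^j(y)\in Y_j\cup\gamma_{Y_j}(g^j(x))\quad\text{for all }j.
\]
If $y\ne x$, then $g^j(y)\in Y_j$ for all large $j$.
\end{lemma}

\begin{proof}
The arc $\gamma_{Y_j}(g^j(x))$ is mapped injectively onto an arc from a point of $Y_{j+1}$ to $g^{j+1}(x)$. This gives the inclusion. If $g^j(y)\notin Y_j$ for all $j$, then all iterates are injective on $[y,x]$, so $y=x$ by Lemma~\ref{l:shrink}.
\end{proof}

\begin{lemma}\label{l:odo}
Suppose that $g$ has a cascade. Put $\Lambda_n=\bigcup_ig^i(E_n)$ and $\Lambda=\bigcap_n\Lambda_n$. Then $g|_\Lambda$ is conjugate to the odometer $x\mapsto x+1$ on $\varprojlim\mathbf Z/p_n$. Moreover, some iterate of $g$ has a nondegenerate invariant continuum with zero entropy.
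\end{lemma}

\begin{proof}
Write $E_n^i=g^i(E_n)$ for $0\le i<p_n$, and read $i$ modulo $p_n$. A point $w\in\Lambda$ of period $m$ would lie in at least $p_n/m$ of these sets. By (C2) they meet different branches at $w$, which is impossible for large $n$. So $\Lambda$ has no preperiodic point. The points common to two of the sets $E_n^i$ form a finite invariant set, and hence lie outside $\Lambda$. Each point of $\Lambda$ therefore has a unique address $(i_n)\in\varprojlim\mathbf Z/p_n$, depending continuously on the point. The points with a given address form the continuum $\bigcap_nE_n^{i_n}$. It has no preperiodic point, so it is a singleton. This proves the first assertion.

Choose $m$ so that all critical points in $\Lambda_m$ lie in $\Lambda$. For $n\ge m$ let $H_n^i\subset E_n^i$ be the smallest continuum containing the infinite set $\Lambda\cap E_n^i$, and put $H_n=\bigcup_iH_n^i$. The critical points divide any arc with ends in $\Lambda\cap E_n^i$ into arcs of the same kind on which $g$ is injective. Hence $g(H_n^i)\subset H_n^{i+1}$.

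Let $\alpha\in E_{n+1}$ be fixed by $g^{p_n}$. The set
\[
\bigcup_{j\equiv i\ (\mathrm{mod}\ p_n)}\Bigl(H_{n+1}^j\cup\gamma_{H_{n+1}^j}(g^j(\alpha))\Bigr)
\]
is a continuum containing $\Lambda\cap E_n^i$, so it contains $H_n^i$. Its $j$-th arc lies in $E_{n+1}^j$, all of whose critical points are in $H_{n+1}^j$. By Lemma~\ref{l:fall}, every point of $H_n$ is periodic or falls into $H_{n+1}$. A recurrent point of $H_m$ is thus periodic or lies in $\bigcap_n H_n\subset\Lambda$. So $h(g|_{H_m})=0$, and $H_m^0$ is the required continuum.
\end{proof}

Suppose now that $g$ is the model of a dendritic polynomial. A \emph{section of order $n$} is a map $s\colon D\to D$ with $g^ns=\mathrm{id}$. It passes \emph{through} $x$ if $s(g^n(x))=x$. Whyburn's theorem \cite[Ch.~X, (2.4)]{Wh} says that, under a light open surjection of compacta, a dendrite lifts homeomorphically through any point of its preimage. So there is a section of every order through every point. Compositions of sections are sections, and so is $g^js$ for $j\le n$. By Lemma~\ref{l:shrink}, $\diam s(D)\le\rho_n$, and the family of all sections is equicontinuous.

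\subsection{The Feigenbaum polynomial}

\begin{proof}[Proof of part \textup{(3)}]
The polynomial $f$ is dendritic, and $J$ is locally connected \cite{LvS}. So $J$ is a dendrite and coincides with its model. Put $c_j=f^j(0)$; thus $c_2\approx0.562$, $c_3\approx-1.085$ and $c_4\approx-0.223$. Let $K=[c,c_2]$, $r=r_K$ and $\gamma=\gamma_K$. We have $f(K)=K$ and $f^{-1}(K)=[c,-c]\subset K\cup U$. It is classical that $h(f|_K)=0$. The last assertion of (3) will follow from part (2) with $A=K$, so we consider $X$.

The set $X$ is invariant and contains $[c,-c]$. It is closed because $U$ is open in $J$. If $y\in\gamma(z)$ and $f^j(y)\in U$, then $f^j(z)\in U$ by Lemma~\ref{l:fall}. So $\gamma(z)\subset X$ for $z\in X$, and $X$ is a dendrite.

If $z\notin K\cup U$, then $\gamma(z)\setminus K$ misses $f^{-1}(K)$, so $f$ maps $\gamma(z)$ homeomorphically onto $\gamma(f(z))$. By Lemma~\ref{l:shrink}, a point that never visits $U$ therefore lies in $K$. By the ergodic theorem, every invariant measure on $X$ vanishes on $U$, so it is carried by $K$. Hence $h(f|_X)=0$, and all periodic points of $X$ lie in $K\ne X$.

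To prove mixing, put $T=(c_3,c_2]=f((c_2,-c])$. We use two ways of taking preimages of a point $w\in J$.
\begin{enumerate}[(A)]
\item If $f^m(x)=r(w)$, then there is $w'$ with $f^m(w')=w$ and $d(w',x)\le\rho_m$ that visits $U$ at the same times $j<m$ as $x$. If $x\in K$, then $r(w')=x$.
\item If $r(w)\in T$, then $w$ has a preimage in $U$.
\end{enumerate}
For (A), let $w'=s(w)$, where $s$ is a section of order $m$ through $x$. For $j<m$ the arc $f^js(\gamma(w))$ joins $f^j(x)$ to $f^j(w')$ and meets $f^{-1}(K)$ at most in $f^j(x)$. If $f^j(x)\notin K$, it lies in one component of $J\setminus K$. If $f^j(x)\in K$, it equals $\gamma(f^j(w'))$ and contains no segment of $(c_2,-c]$, so $f^j(w')\notin U$. For (B), take a section $s$ of order one through the preimage of $r(w)$ in $(c_2,-c]$. The connected set $s(\gamma(w))$ misses $K$ and so lies in $U$.

We need two facts about $T$. Since $f([c,c_3])=[c_4,c_2]\subset T$, every point of $K$ has preimages of arbitrarily large order in $T$. Also, $c_2$ has a preimage in $T$ of every order $k\ge4$. Indeed, the inverse branch $v(x)=-\sqrt{x-c}$ maps $(c_3,c_4)$ into itself, and $v^4(c_2)\approx-0.466$ lies in this interval.

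Let $W_1,W_2$ be nonempty open subsets of $X$. By Lemma~\ref{l:fall} there are nondegenerate arcs $I_i\subset W_i$ and $t\geq1$ with $f^t(I_i)\subset K$. Put $L=4^{t+1}$. By Lemma~\ref{l:shrink}, every subarc of $I_1$ contains an iterated preimage of $0$. So we can choose $x\in I_1$ and $m\ge t+L$ such that $f^m(x)=c_2$ and all points of $X$ within $\rho_m$ of $I_1$ lie in $W_1$. Choose $y\in I_2$ and $l\ge L$ with $r(y)\in f^l(T)$. Let $k\ge L$ be arbitrary.

By (A) and (B) there is $u_1\in U$ with $f^{l+1}(u_1)=y$ and no visit to $U$ in between. All points of $U$ are mapped to $c_2$ by $r$. So in the same way there is $u_2\in U$ with $f^{k+1}(u_2)=u_1$ and no visit in between. Applying (A) to $x$ and $u_2$ gives $z$ with $d(z,x)\le\rho_m$ and $f^n(z)=y$, where $n=m+k+l+2$.

The visits of $z$ to $U$ form four groups: those of $x$, the time $m$, the time $m+k+1$, and those of $y$ delayed by $n$. There are at most $2t+2=\log_2L$ visits in all, and different groups are at least $L$ apart. Since $x,y\in X$, it follows that $z\in X$, and so $z\in W_1$. Thus $f^n(W_1)$ meets $W_2$ for all large $n$.
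\end{proof}

\subsection{Mixing without additional entropy}

Let $P$ and $A$ be as in part (2); then $A\subset J$. Let $g\colon D\to D$ be the model of $P$ and put $K=\pi(A)$. By (K2), $K$ is nondegenerate. Call a compact invariant set $Y\supset K$ \emph{good} if it is chain transitive and each of its points is preperiodic or falls into $K$. Good sets have the same entropy as $K$, and their finite unions are good.

\begin{lemma}\label{l:start}
There is a good continuum.
\end{lemma}

\begin{proof}
Put $K'=\bigcap_ng^n(K)$, so that $g(K')=K'$. Let $L_n$ be the union of the continua $s(K)$ that meet $K'$, where $s$ runs over the sections of order $n$. Then $L_0=K$, $g(L_{n+1})\subset L_n$, and $L_n$ lies within $\rho_n$ of $K'$. So $Y=\overline{\bigcup_n L_n}$ is an invariant continuum, and all its points fall into $K$.

Let $u\in Y$, $v\in s(K)\subset L_n$ and $x\in s(K)\cap K'$. Given $\delta>0$, choose $m\geq1$ with $\rho_m<\delta$ and $x'\in K'$ with $g^m(x')=x$. The orbit of $u$ accumulates at some $w\in K'$. Let $t$ and $t'$ be sections of order $m$ through $w$ and $x'$. Then $t(x')\in L_m$ is within $\delta$ of $w$, and $t'(v)\in L_{m+n}$ is within $\delta$ of $x'$. Follow the orbit of $u$, jump to $t(x')$, follow its orbit towards $x'$, jump to $t'(v)$, and continue to $v$. This is a $2\delta$-chain in $Y$. Such points $v$ are dense, so $Y$ is chain transitive.
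\end{proof}

The next lemma is the main step. Its third assertion makes up for the lack of local connectivity.

\begin{lemma}\label{l:step}
For every good continuum $Y$ and $\eps>0$ there is a good continuum $Y'\supset Y$, lying within $2\eps$ of $Y$, such that:
\begin{enumerate}[\upshape(a)]
\item for all $x,y\in Y$ and all large $n$ there is $x'\in Y'$ with $d(x,x')<\eps$ and $g^n(x')=y$;
\item every point of $Y$ is within $2\eps$ of a periodic point in $Y'$;
\item every point of $\pi^{-1}(Y)$ is within Euclidean distance $\eps$ of a preperiodic point in $\pi^{-1}(Y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the projection of the critical set of $P$. Decrease $\eps$ so that no point of $C\setminus Y$ is within $2\eps$ of $Y$. By Lemma~\ref{l:shrink} choose $0<2\delta<\eps'<\eps$ such that for connected sets $B$,
\begin{gather}
\diam g(B)<\eps'\implies\diam B<\eps,\label{e:light}\\
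g^n|_B\text{ injective and }\diam g^n(B)\le2\delta\implies\diam B<\eps'.\label{e:inj}
\end{gather}

\emph{Reduction to compact sets.} It is enough to find a good set $S\supset Y$ within $2\eps$ of $Y$ that satisfies (a)--(c). Indeed, $Y'=\bigcup_{x\in S}\gamma_Y(x)$ is then the smallest continuum containing $S$, and it lies within $2\eps$ of $Y$. By Lemma~\ref{l:fall} it is invariant, and all points of $Y'\setminus S$ fall into $Y$. Since $g(S)=S$, we have $g(Y')=Y'$. So each point of $Y'$ has a forward and a backward orbit in $Y'$. Both limit sets contain recurrent points, and these lie in $S$. Hence $Y'$ is chain transitive, and so it is good. Taking a union, we may treat (a), (b) and (c) separately.

\emph{Tails and routes.} Suppose that $x\in Y$ and $d(u,x)\le2\delta$. Choose a backward orbit $x^1,x^2,\dots$ of $x$ in $Y$ and sections $t_k$ of order one through $x^k$. The points $u^k=t_k\cdots t_1(u)$ form a backward orbit of $u$, which we call a \emph{tail}. By \eqref{e:inj}, $d(u^k,x^k)\le\min(\eps,\rho_k)$.

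Fix $N\geq1$ with $\rho_N\le\delta$. A \emph{route} consists of points $x_0,\dots,x_m\in Y$ and integers $n_i\ge N$ with $d(g^{n_i}(x_i),x_{i+1})\le\delta$. The set $Y$ is compact and chain transitive and contains a fixed point. Hence there is $M$ such that any two of its points are joined by a route with $m=M$ and all $n_i=N$.

Given a route, choose sections $s_i$ of order $n_i$ through $x_i$. Put $s=s_0\cdots s_{m-1}$ and $n=\sum n_i$. Suppose that $d(y,x_m)\le\delta$, and define $y_m=y$ and $y_i=s_i(y_{i+1})$. Then $d(y_i,x_i)\le\rho_{n_i}\le\delta$ for $i<m$, so $d(y_{i+1},g^{n_i}(x_i))\le2\delta$. By \eqref{e:inj},
\begin{equation}\label{e:shadow}
d(g^j(y_i),g^j(x_i))\le\min(\eps,\rho_{n_i-j})\quad\text{for }0\le j\le n_i.
\end{equation}
In particular, $s(y)$ and its first $n$ iterates lie within $\eps$ of $Y$.

\emph{Property} (a). Let $S$ be the union of all backward orbits $(u_k)_{k\ge0}$ such that $u_0\in Y$, $\dist(u_k,Y)\le\eps$ for all $k$, and $\dist(u_k,Y)\le\rho_{k-MN}$ for $k\ge MN$. These orbits form a compact family and tend to $Y$ uniformly. So $S\supset Y$ is compact and good.

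Let $x,y\in Y$ and $n\ge(M+1)N$. Take a route with $x_0=x$, $n_0=n-MN$ and $x_1=g^{n_0}(x)$ that reaches $y$ in $M$ further steps of length $N$. Put $x'=s(y)$. Both $x$ and $x'$ lie in $s_0(D)$, so the $k$-th point of a tail of $x'$ along $x$ is within $\rho_{n_0+k}$ of $Y$. Together with \eqref{e:shadow}, this shows that $x'\in S$.

\emph{Property} (b). Take a route with $x_m=x_0$ whose points are $\eps$-dense in $Y$. The map $s\colon D\to D$ has a fixed point $p$, which is periodic for $g$. Since $\diam s^k(D)\to0$, we have $s^k(x_0)\to p$. All points of $s(D)$ are within $\delta$ of $x_0$, so \eqref{e:shadow} applies to $y=p$ and to $y=s^k(x_0)$. Let $S$ consist of $Y$, the orbit of $p$, a tail of $p$, and the orbits of all the $s^k(x_0)$. This set is compact and invariant, and it lies within $\eps$ of $Y$. Chains lead from $Y$ to $p$ along the tail, and back along the other orbits. So $S$ is good. The orbit of $p$ passes within $\delta$ of each $x_i$.

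\emph{Property} (c). We claim that each $z\in\pi^{-1}(Y)$ is a limit of preperiodic points $z'\in J$ such that the orbit of $\pi(z')$ stays within $2\eps$ of $Y$ and falls into $Y$. Given the claim, we obtain $S$ by adding to $Y$ the orbits and tails of finitely many such points $\pi(z')$, each within $2\delta$ of $Y$.

Call a component $V$ of $D\setminus Y$ \emph{absorbed} if, for $x\in V$, some iterate maps a nondegenerate initial segment of $\gamma_Y(x)$ into $Y$. If $V$ is not absorbed, then $g$ maps a short initial segment onto an initial segment in a component that is not absorbed either. Consider the closed set of points whose orbits avoid all unabsorbed components, and let $E$ be its component containing $Y$. By the preceding remark, the component of $g^{-1}(E)$ containing $E$ meets no unabsorbed component, so it equals $E$. By (F1), $\pi^{-1}(E)$ is the Julia set of a polynomial-like map. Periodic points are therefore dense in it, and so are the iterated preimages of any of its points. This proves the claim if $E=Y$.

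Otherwise choose $\zeta\in\pi^{-1}(E\setminus Y)$ and iterated preimages $z_k\in\pi^{-1}(E)$ of $\zeta$ with $z_k\to z$. Choose $0<\delta_1<\min(\delta,\dist(\pi(\zeta),Y))$ so that $g$ maps the $\delta_1$-neighborhood of $Y$ into the $\delta$-neighborhood. Let $n_k$ be the first time at which the orbit of $\pi(z_k)$ is at distance at least $\delta_1$ from $Y$. Passing to a subsequence, assume that $n_k\ge1$ and $w_k=P^{n_k}(z_k)\to w$. Then $\pi(w)\in E\setminus Y$ and $\dist(\pi(w),Y)\le\delta$. The component containing $\pi(w)$ is absorbed. So there is a preperiodic point $b\in\gamma_Y(\pi(w))\setminus Y$, close to $Y$, whose orbit stays within $\delta$ of $Y$ and falls into $Y$. Let $O$ be a connected open neighborhood of $[b,\pi(w)]$ that misses $Y$ and has diameter at most $2\delta$.

Extend $\pi$ to $\Pi\colon\C\to D$ by sending each external ray to the projection of its impression. By the definition of impressions, $\Pi$ is continuous. It satisfies $\Pi P=g\Pi$, and its fibers are connected and unbounded. Hence $\Omega=\Pi^{-1}(O)$ is a simply connected domain.

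Fix a large $k$ and write $n=n_k$. For $0\le j\le n$ let $\Omega_j$ be the component of $P^{-(n-j)}(\Omega)$ containing $P^j(z_k)$, and put $O_j=\Pi(\Omega_j)$. These sets are connected and miss $Y$, and $g(O_j)=O_{j+1}$. We show by descending induction that $g^{n-j}$ is injective on $O_j$. If this holds for $j+1$, then $\diam O_j<\eps$ by \eqref{e:inj} and \eqref{e:light}. Thus $O_j$ lies within $2\eps$ of $Y$, and so it misses $C$. Hence $g$ is injective on $O_j$, and $\Omega_j$ contains no critical point of $P$.

It follows that $P^{n_k}$ has a univalent inverse branch $\psi_k$ on $\Omega$ with $\psi_k(w_k)=z_k$. Its image omits $z$, whereas $z_k\to z$ and $w_k\to w\in\Omega$. By Koebe's one-quarter and distortion theorems, $\psi_k\to z$ locally uniformly on $\Omega$. The points $z'=\psi_k(\pi^{-1}(b))$ prove the claim: their projected orbits run through the sets $O_j$ and then follow the orbit of $b$.
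\end{proof}

\begin{proof}[Proof of part \textup{(2)}]
Entropy is upper semicontinuous on the $P$-invariant measures \cite{Ly}. By \eqref{e:ent} and the variational principle, every good set therefore has, for each $k$, a neighborhood in which all compact invariant sets have entropy less than $h(g|_K)+1/k$.

Starting from Lemma~\ref{l:start}, apply Lemma~\ref{l:step} repeatedly to obtain good continua $Y_1\subset Y_2\subset\cdots$. Let the values of $\eps$ tend to zero so fast that, for every $k$, the continuum $Y_\infty=\overline{\bigcup_j Y_j}$ lies in the neighborhood associated with $Y_k$ and $k$. Then $h(g|_{Y_\infty})=h(g|_K)$. By (a) and (b), $g|_{Y_\infty}$ is mixing and has dense periodic points.

Put $X=\overline{\bigcup_k\pi^{-1}(Y_k)}$. It is an invariant continuum containing $A$, and $\pi(X)=Y_\infty$. By \eqref{e:ent}, $h(P|_X)=h(P|_A)$. By (c) and (K2), singleton fibers are dense in $X$. Every nonempty open subset of $X$ thus contains $X\cap\pi^{-1}(O)$ for some nonempty open subset $O$ of $Y_\infty$. So $P|_X$ is mixing, and by (K2) its periodic points are dense.
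\end{proof}

\begin{corollary}\label{c:core}
Let $P(z)=z^2+c$ be dendritic, and let $H$ be the smallest subcontinuum of its model containing the orbit of $\pi(0)$. The entropies of the nondegenerate invariant continua on which $P$ is transitive form the interval $[h(g|_H),\log2]$. Each value is attained by a mixing restriction with dense periodic points.
\end{corollary}

If $0$ is preperiodic, then $H$ is the Hubbard tree and $h(g|_H)$ is the core entropy.

\begin{proof}
The continuum $H$ is nondegenerate, and it is invariant by the argument used for $H_n$ in Lemma~\ref{l:odo}. By (K2) and Lemma~\ref{l:shrink}, the projection of a nondegenerate invariant continuum contains $\pi(0)$, and so contains $H$. This gives the lower bound, and $h(P|_J)=\log2$ gives the upper one.

For each $t$ in the interval, angle doubling has a compact invariant set of entropy $t$, coded by a $\beta$-shift. By (K1), $g$ is a finite-to-one factor of angle doubling, so it also has such a set $S$. By Lemma~\ref{l:fall}, $H\cup\bigcup_{x\in S}\gamma_H(x)$ is an invariant continuum of entropy $t$. Apply \eqref{e:ent} and part (2) to its preimage.
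\end{proof}

\subsection{The classification}

\begin{proof}[Proof of part \textup{(1)}]
\emph{An irrationally indifferent cycle implies} (a). Let $k$ be its period. Apply (F2) to $f=P^k$, with $A$ so small that $f$ is univalent near $A$, and put $X=\partial A$. An ergodic measure on $X$ has a single Lyapunov exponent $\chi$. Ruelle's inequality for $f$ and $f^{-1}$ bounds its entropy by both $2\max(\chi,0)$ and $2\max(-\chi,0)$. So $h(f|_X)=0$.

The circle diffeomorphism in (F2) is ergodic for Lebesgue measure \cite[Theorem 12.7.2]{KH}. Since it is invertible and the measure is nonatomic, it is also conservative. The nontangential limits of the Riemann map carry it to $f|_X$ almost everywhere. Every nonempty open subset of $X$ has positive harmonic measure, so $f|_X$ is transitive.

\emph{A cascade implies} (a), \emph{with mixing and dense periodic points.} Suppose that a nonrepelling point $w$ of period $m$ lies in every $E_n$. Fix $n$ with $p_n>m$. There are arbitrarily small nondegenerate continua $A\ni w$ with $P^m(A)\subset A$: take discs if $w$ is attracting, and use (F2) otherwise. If $A$ is small enough, its $P^{p_n}$-orbit stays in the domain of the $n$-th polynomial-like map, so $A\subset E_n$. Then $P^m(A)\subset E_n\cap P^m(E_n)$, contrary to (C2).

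There are finitely many nonrepelling cycles, so some $E_l$ misses all of them. Straightening $P^{p_l}$ near $E_l$ gives a dendritic polynomial $Q$ with a cascade of satellite renormalizations. It projects to a cascade in the model of $Q$. Indeed, its members contain infinitely many periodic points, so their projections are nondegenerate by (K2). If two projected continua had an infinite intersection, they would share an arc, and by (K2) the continua themselves would have an infinite intersection. So (C2) is preserved too.

By Lemma~\ref{l:odo} and \eqref{e:ent}, some iterate of $Q$ has a nondegenerate invariant continuum with zero entropy. Apply part (2) to this iterate and transfer the result to $P$ by the straightening conjugacy.

(a) \emph{implies} (b). Suppose that (a) holds and $P$ has no irrationally indifferent cycle. Every bounded orbit in the Fatou set then converges to a cycle and cannot be dense in $X$. So $X\subset J$. The component of the filled Julia set containing $X$ is periodic, and it is the filled Julia set of a polynomial-like restriction of its first return map. The components in its cycle are disjoint, so a cascade of satellite renormalizations for the straightened return map gives one for $P$. We may therefore assume that $J$ is connected and use the model $g\colon Z\to Z$.

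The forward orbit of $\pi(X)$ has zero entropy. It has finitely many components, say $\ell$, and they are permuted cyclically. Let $K$ be the one containing $\pi(X)$, and put $G=g^\ell$. By (K2), $K$ is nondegenerate.

We first remove the circles. Since $Z$ has no $\theta$-curve, each component of the complement of a circle $S$ has a single boundary point. Collapsing the components to these points defines a retraction $r_S\colon Z\to S$. A continuum $B$ meeting $S$ satisfies $B\cap S=r_S(B)$, so this intersection is a point or contains an arc. Call $B$ \emph{thin} if it contains no arc of a circle, or equivalently if every $r_S$ is constant on it. By (K3), images of thin continua are thin, and so are components of their preimages. Also $K$ is thin, because its orbit has zero entropy. Put
\[
D=\{x\in Z: r_S(x)\in r_S(K)\text{ for every circle }S\}.
\]
If an arc with ends in $D$ meets $S$, then its first and last points on $S$ are the $r_S$-images of its ends, and so they coincide. Such an arc is thus thin and lies in $D$. Since $Z$ is locally arcwise connected, the closed set $D$ is a dendrite. It is the largest thin continuum containing $K$. Consequently $G(D)\subset D$, and $D$ is a component of $G^{-1}(D)$.

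By (K1) and (K2), $G|_D$ is of polynomial type and has no periodic critical point. Proposition~\ref{p:cascade} gives a cascade $(E_n,p_n)$ for $G|_D$ in which $E_n$ meets $K$ and is a component of $G^{-p_n}(E_n)$ in $D$, hence also in $Z$. By Lemma~\ref{l:odo}, the limit set $\Lambda$ is minimal and infinite. It meets $K$, so it lies in $K$. By compactness, for all large $n$ the sets $g^i(\Lambda_n)$, $0\le i<\ell$, are pairwise disjoint, and $\Lambda_n$ contains no projection of a parabolic periodic point. Discard the other $n$.

Now $(E_n,\ell p_n)$ is a cascade for $g$. Indeed, let $0\le i<j<\ell p_n$. If $i\not\equiv j\pmod\ell$, then $g^i(E_n)\cap g^j(E_n)$ is empty. Otherwise an iterate of $g$ maps it into one of the finite intersections of the cascade for $G$.

For each $n$ these intersections together form a finite invariant set. By (K2), the continua $\pi^{-1}(E_n)$ therefore form a cascade for $P$. Each is a component of its own preimage under $P^{\ell p_n}$ and contains no attracting or parabolic periodic point. None separates the plane, since a bounded complementary component would be a Fatou component and $E_n$ would contain a circle. By (F1), this is a cascade of satellite renormalizations.
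\end{proof}

\end{document}
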